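# Cesàro mean distribution of reversible automata with non-algebraic rules

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Any local rule $f$ of radius $r$ on a finite Abelian group defines a reversible cellular automaton through the equation $x^{t+1}_i=f(x^t_{i-r},\dots,x^t_{i+r})-x^{t-1}_i$. We prove that almost every automaton of this kind with a binary left permutative rule approaches equilibrium. More precisely, for $r\ge120$ and all but a fraction $2^{-r^2}$ of these rules, the Cesàro means converge to the uniform measure from every translation invariant measure whose conditional probabilities are at least $11\log r/r$. For the reversible version of Wolfram's rule 30, any positive lower bound suffices. For every binary rule which is permutative on exactly one side, convergence holds when the conditional probabilities are close to uniform. No mixing is required of the initial measure. The proof compares two estimates for the entropy of a limit measure.*

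**AMS Classification:** 60K35, 82C05, 37B15, 37A35.

**Keywords:** reversible automata, randomization, approach to equilibrium, complete connections.

## 1.– Introduction and main results.

Let $(G,+)$ be a finite Abelian group of order $q\ge2$, let $r\ge1$, and let $f:G^{2r+1}\to G$ be any function. We consider the evolution
$$
x^{t+1}_i=f(x^t_{i-r},\dots,x^t_{i+r})-x^{t-1}_i,\qquad i,t\in\mathbb Z. \tag{1.1}
$$
The map $\varphi(x^{-1},x^0)=(x^0,x^1)$ is a cellular automaton on $\Omega=(G\times G)^{\mathbb Z}$. For every $f$ it is reversible and preserves the uniform product measure $\lambda$. This is Fredkin's second order construction, see [TM]. We ask whether $\varphi$ drives other initial measures $\mathbb P$ to $\lambda$, in the sense of the weak limit
$$
\mathcal M_{\mathbb P}\doteq\lim_{M\to\infty}\frac1M\sum_{m=0}^{M-1}\mathbb P\circ\varphi^{-m}.
$$

Some condition on $f$ is needed. If $f=0$, the automaton is periodic. If $G=\mathbb Z_2$ and $f(a,b,e)=a+e$, the sequence $(x^t_i+x^{t-1}_{i+1})_i$ is only translated by the dynamics, so its distribution never changes.

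The rule $f$ is *left permutative* if $a\mapsto f(a,w)$ is a bijection of $G$ for every $w\in G^{2r}$. We call $w\in G^{2r}$ a *reset word* if $e\mapsto f(w,e)$ is constant, and we write $\beta$ for the proportion of reset words in $G^{2r}$. When $G=\mathbb Z_2$, the condition $\beta>0$ says exactly that $f$ is not right permutative.

A translation invariant probability measure $\mathbb P$ on $\Omega$ has *complete connections with constant $c>0$* if
$$
\mathbb P\{x^0_0=a\mid x^{-1}_i,\,x^0_i,\ i>0\}\ge c\quad\text{a.s., for all }a\in G. \tag{1.2}
$$
For instance, $x^0$ may be a Bernoulli sequence with positive weights, a Markov chain with positive transitions, or one of the chains of [FMMN] read from right to left. The sequence $x^{-1}$ may then be zero, equal to $x^0$, or any stationary sequence independent of $x^0$. Condition (1.2) involves no decay of correlations.

Convergence to the uniform measure was proved for the mod 2 sum automaton and related rules in [L] and [MM], and for group automata started from chains with summable decay in [FMMN]. Harmonic analysis extended it to affine automata [PY] and led to a characterization of the Abelian automata which have this property [HST]. Related algebraic systems are studied in [K]. The convergence proofs in these works rest on the algebraic form of the dynamics. The automata (1.1) with non-linear $f$ have long served as numerical models of statistical mechanics and of the second law, see [T] and [W, Chapter 9]. Kari and Taati [KT] discuss the gap between the simulations of non-additive automata and the known theorems.

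Our main result says that convergence is the typical behavior among left permutative rules. Logarithms are natural.

**Theorem 1.3.** *Let $G=\mathbb Z_2$ and $r\ge120$. All the left permutative rules of radius $r$, except for a fraction at most $2^{-r^2}$, have the following property. For every translation invariant $\mathbb P$ having complete connections with constant $c\ge 11\log r/r$, the Cesàro mean distribution $\mathcal M_{\mathbb P}$ exists and equals $\lambda$.*

In particular, any given Bernoulli measure with positive weights is driven to $\lambda$ by a proportion of these rules that tends to one with $r$. The second result concerns individual rules.

**Theorem 1.4.** *Let $\mathbb P$ be translation invariant and have complete connections with constant $c>0$. Then $\mathcal M_{\mathbb P}$ exists and equals $\lambda$ in each of the following cases.*

*(a) $G$ and $r$ are arbitrary, $f$ is left permutative, and*
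$$(q-1)(1-qc)^2<\frac{\beta^2}{80r^3}.$$

*(b) $G=\mathbb Z_2$, $c$ is arbitrary, and $f$ is Wolfram's rule 30, $f(a,b,e)=a+\max(b,e)$, or one of the rules 75, 120, 210.*

The inequality in (a) holds whenever $\beta>0$ and $c$ is close enough to $1/q$.

**Corollary 1.5.** *In all the cases of Theorems 1.3 and 1.4, $\mathbb P\circ\varphi^{-m}\to\lambda$ along a set of times of density one. Moreover, for every continuous $\psi:\Omega\to\mathbb R$,*
$$\frac1M\sum_{m<M}\psi\circ\varphi^m\longrightarrow\int\psi\,d\lambda\quad\text{in }L^2(\mathbb P).$$

We do not obtain convergence along all times. For the other four non-linear left permutative binary rules of radius one (45, 135, 180, 225) we only have part (a). Our results do not apply to the usual first order rule 30.

The proof starts from an idea of Rudolph [Ru], which was brought to permutative automata in [HMM] and [P]: along a permutative direction, conditional probabilities are constants of the motion. For bipermutative automata, Tal [Tal] deduces, with no ergodicity assumption, that they are uniform on their support. In that setting the two sides of a space-time diagram determine each other up to finitely many choices.

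Our rules may lose information in their rightmost variable, and the left side of a diagram need not determine the right side. For rule 30, for example, $x^t_i=\mathbf 1\{i>t\}$ solves (1.1) and agrees with the zero solution on a half-plane. The lines where determination may fail will be called walls. An entropy estimate (Section 3) and a coupling (Section 4) show that a non-uniform limit requires a definite density of walls. A branching process estimate (Section 5) shows that a typical rule cannot sustain that density.

## 2.– Diagonals and walls of a limit measure.

From now on $f$ is left permutative and $R\doteq2r$. We identify a point of $\Omega$ with the solution of (1.1) on $\mathbb Z^2$ that it generates. The $k$-th *diagonal* of this solution is
$$
y_k(t)\doteq x^t_{k+rt},\qquad t\in\mathbb Z.
$$
In these variables (1.1) reads
$$
y_k(t+1)+y_{k+R}(t-1)=f\bigl(y_k(t),\dots,y_{k+R}(t)\bigr). \tag{2.1}
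$$
We call a probability measure $\nu$ on $\Omega$ *invariant* if it is preserved by the shift and by $\varphi$. Equivalently, $(y_k(t))$ is a stationary field indexed by $(k,t)\in\mathbb Z^2$. Put
$$
\mathcal H_k\doteq\sigma\bigl(y_j(t):j>k,\ t\in\mathbb Z\bigr).
$$
By (2.1), $y_k(t+1)$ is the image of $y_k(t)$ under an $\mathcal H_k$-measurable permutation of $G$.

For an invariant $\nu$ define
$$
p(a)\doteq\nu\{y_0(0)=a\mid\mathcal H_0\},\qquad d(\nu)\doteq\log q-H\bigl(y_0(0)\mid\mathcal H_0\bigr),
$$
where $H$ is the Shannon entropy under $\nu$. Let $\mathcal N_c$ be the set of invariant measures such that $p(a)\ge c$ a.s. for every $a\in G$.

**Lemma 2.2.** *If $\mathbb P$ is translation invariant and satisfies (1.2), every accumulation point $\nu$ of its Cesàro means belongs to $\mathcal N_c$.*

**Proof.** Clearly $\nu$ is invariant. Let $\mathcal F=\sigma(x^{-1}_i,x^0_i:i>0)$. The variables $y_j(0)$ with $j>0$, and $y_j(-1)=x^{-1}_{j-r}$ with $j\ge R$, are $\mathcal F$-measurable. By induction in (2.1), $y_j(t)$ is $\mathcal F$-measurable for $j>0$ and $t\ge0$. Also, $y_0(t)$ is the image of $x^0_0$ under an $\mathcal F$-measurable permutation. Hence $\mathbb P\{y_0(t)=a\mid\mathcal F\}\ge c$ for $t\ge0$.

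Let $A$ be an event depending on finitely many $y_j(s)$ with $j>0$. Since $\mathbb P$ is translation invariant, the field $(y_k(s))_{k,s}$ has under $\mathbb P\circ\varphi^{-t}$ the law that $(y_k(s+t))_{k,s}$ has under $\mathbb P$. Thus, for all large $t$,
$$
\mathbb P\circ\varphi^{-t}\bigl(\{y_0(0)=a\}\cap A\bigr)\ge c\;\mathbb P\circ\varphi^{-t}(A).
$$
This inequality passes to $\nu$, and then to every $A\in\mathcal H_0$. $\square$

Taking $\mathbb P=\lambda$ and $c=1/q$ gives $d(\lambda)=0$.

We say that $(k,t)$ is a *reset point* if $(y_k(t),\dots,y_{k+R-1}(t))$ is a reset word. We say that $k$ is a *wall* if no $(k,t)$, $t\in\mathbb Z$, is a reset point. Put
$$
\varepsilon(\nu)\doteq\nu\{0\text{ is a wall}\},\qquad \mathcal W\doteq\{\text{some }k\in\mathbb Z\text{ is a wall}\}.
$$

**Lemma 2.3.** *If $\nu\in\mathcal N_c$ and $\nu(\mathcal W)>0$, then $\nu(\,\cdot\mid\mathcal W)\in\mathcal N_c$.*

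**Proof.** The event $\mathcal W$ is invariant under translations of $(k,t)$, so the conditioned measure is invariant. By Poincaré recurrence, $\mathcal W$ coincides a.s. with the event that some $k>0$ is a wall. This event belongs to $\mathcal H_0$, so conditioning on it does not change $p$. $\square$

## 3.– An entropy Lemma.

Here we bound the entropy deficit $d(\nu)$ by the density of walls.

**Lemma 3.1.** *Every $\nu\in\mathcal N_c$ satisfies $d(\nu)\le c^{-1}(\log q)^2\,\varepsilon(\nu)$.*

**Proof.** Let $\mathcal I$ be the $\sigma$-algebra of events which are a.s. invariant under the translation $(k,t)\mapsto(k,t+1)$. Every translation of $\mathbb Z^2$ maps $\mathcal I$ onto itself. For a variable $Y$ with finitely many values, write
$$I(Y;\mathcal I\mid\mathcal B)=H(Y\mid\mathcal B)-H(Y\mid\mathcal B\vee\mathcal I),$$
omitting $\mathcal B$ when it is trivial. Set $\iota\doteq I(y_0(0);\mathcal I\mid\mathcal H_0)$. We shall prove
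$$
d(\nu)\le c^{-1}\iota\log q\qquad\text{and}\qquad \iota\le\varepsilon(\nu)\log q. \tag{3.2}
$$

*Step 1.* Let $J=p(y_0(0))$. Translation in $t$ preserves $\nu$ and $\mathcal H_0$. It therefore transforms $J$ into $p'(y_0(1))$, where $p'$ is the conditional law of $y_0(1)$ given $\mathcal H_0$. We have $y_0(1)=\pi(y_0(0))$ for an $\mathcal H_0$-measurable permutation $\pi$, so $p'\circ\pi=p$. Thus $J$ is $\mathcal I$-measurable. This is the observation taken from [Ru] and [P].

The random set $\Lambda=\{a\in G:p(a)=J\}$ is $\mathcal H_0\vee\mathcal I$-measurable. Given $\mathcal H_0$, it is a function of $y_0(0)$. Hence $\iota\ge H(\Lambda\mid\mathcal H_0)$.

Where $p$ is not uniform, $\Lambda$ takes at least two values, each with conditional probability at least $c$. Its conditional entropy there is at least $-\log(1-c)\ge c$. Thus $\nu\{p\text{ is not uniform}\}\le\iota/c$, which gives the first inequality in (3.2).

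*Step 2.* Let $Y_n=(y_k(t):1\le k\le n,\ 0\le t\le n)$. We claim that
$$
\liminf_{n\to\infty}\frac1n\,I(Y_n;\mathcal I)\ge\iota. \tag{3.3}
$$
Fix $\eta>0$. By martingale convergence there is $\ell$ such that $\mathcal A=\sigma(y_j(t):1\le j\le\ell,\ |t|\le\ell)$ satisfies
$$H(y_0(0)\mid\mathcal A\vee\mathcal I)\le H(y_0(0)\mid\mathcal H_0\vee\mathcal I)+\eta.$$
Then $I(y_0(0);\mathcal I\mid\mathcal B)\ge\iota-\eta$ whenever $\mathcal A\subseteq\mathcal B\subseteq\mathcal H_0$.

Take $n\ge2\ell$ and expand $I(Y_n;\mathcal I)$ by the chain rule, revealing the diagonals of $Y_n$ from $k=n$ down to $k=1$. All the terms are non-negative. The term of index $k$ is at least $I(y_k(\ell);\mathcal I\mid\mathcal B_k)$, where $\mathcal B_k$ is generated by the part of $Y_n$ already revealed. By stationarity this is at least $\iota-\eta$ when $k\le n-\ell$. This proves (3.3).

*Step 3.* Fix $L\ge2$, and let $\varepsilon_L$ be the probability that no $(0,t)$ with $0<t<L$ is a reset point. By stationarity $\varepsilon_L\to\varepsilon(\nu)$ as $L\to\infty$. Put $t_k=n+(n-k)L$ for $0\le k\le n$, and
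$$
C=\bigl(y_j(t):-R<j\le0,\ 0\le t\le t_0\bigr),\qquad D_k=\bigl(y_k(t):0\le t\le t_k\bigr).
$$
Suppose that $C,D_1,\dots,D_{k-1}$ are known. Then the diagonals $k-R,\dots,k-1$ are known on $[0,t_{k-1}]$. By (2.1),
$$
y_k(t-1)=f\bigl(y_{k-R}(t),\dots,y_k(t)\bigr)-y_{k-R}(t+1).
$$
So for $0<t<t_{k-1}$ the value $y_k(t)$ determines $y_k(t-1)$. If $(k-R,t)$ is a reset point, $y_k(t-1)$ is determined even without knowing $y_k(t)$.

Consequently $D_k$ is determined if there is a reset point $(k-R,t)$ with $t_k<t<t_{k-1}$. The contrary event depends only on the known variables and has probability $\varepsilon_L$. On it, $D_k$ is determined by the single letter $y_k(t_k)$. Therefore $H(D_k\mid C,D_1,\dots,D_{k-1})\le\varepsilon_L\log q$, and
$$
I(Y_n;\mathcal I)\le I(C;\mathcal I)+H(Y_n\mid C)\le I(C;\mathcal I)+n\,\varepsilon_L\log q. \tag{3.4}
$$

Finally, $C=(V_0,\dots,V_{t_0})$ for the stationary process $V_t=(y_j(t))_{-R<j\le0}$. For any $\sigma$-algebra $\mathcal J\subseteq\mathcal I$,
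$$
t_0^{-1}H(C\mid\mathcal J)\longrightarrow H\bigl(V_0\mid\sigma(V_t:t<0)\vee\mathcal J\bigr).
$$
All finite $\mathcal J$ give the same limit as the trivial one, because $0\le H(C)-H(C\mid\mathcal J)\le H(\mathcal J)$. Letting finite $\mathcal J$ increase to $\mathcal I$ modulo null sets, we see that $\mathcal I$ gives this limit too. Hence $I(C;\mathcal I)=o(n)$ for fixed $L$.

Now (3.3) and (3.4) give $\iota\le\varepsilon_L\log q$. Letting $L\to\infty$ completes the proof of (3.2). $\square$

## 4.– A coupling Lemma.

In this section $\beta>0$. We show that the presence of walls, however rare they are, costs a fixed amount of entropy.

Group the letters into blocks
$$
X(m,n)\doteq\bigl(y_k(m+n):-Rm\le k<-Rm+R\bigr)\in G^R,\qquad m,n\in\mathbb Z.
$$
These blocks tile the $(k,t)$-plane, and they form a stationary field under any invariant measure. For $W,E\in G^R$ define $F(W,E)\in G^R$ by
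$$F(W,E)_j=f(W_j,\dots,W_R,E_1,\dots,E_j).$$
Then (2.1) becomes
$$
X(m+1,n+1)+X(m,n)=F\bigl(X(m+1,n),X(m,n+1)\bigr). \tag{4.1}
$$
For each $E$ the map $F(\cdot,E)$ is a bijection, since one can solve successively for $W_R,\dots,W_1$.

Fix $n\ge1$ and put
$$Z_m=(X(m,0),\dots,X(m,n)),\qquad \xi_m=X(m,0).$$
By (4.1), $Z_{m+1}=\Psi(Z_m,\xi_{m+1})$ for a fixed map $\Psi$. For given $Z_m$, each block of $Z_{m+1}$ is a bijective function of $\xi_{m+1}$.

We call *free chain* the Markov chain $Z_{m+1}=\Psi(Z_m,\xi_{m+1})$ in which $\xi_1,\xi_2,\dots$ are independent, uniform in $G^R$, and independent of $Z_0$. Solving (4.1) for $X(m,n-1),\dots,X(m,0)$ shows that $(Z_m,\xi_{m+1})\mapsto(Z_{m+1},X(m,n))$ is a bijection. So the uniform law is stationary for the free chain.

**Lemma 4.2.** *Let $Z,Z'$ be two free chains driven by the same $(\xi_m)$, with arbitrary initial states. If $s\ge2Rn/\beta$ is an integer, then with probability at least $1-e^{-\beta s/8}$ they coincide at all $m\ge2s+1$.*

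**Proof.** Regard $Z_m$ as a word of $R(n+1)$ letters. Let $a_m$ be the length of the longest common prefix of $Z_m$ and $Z'_m$. The first block is common, so $a_m\ge R$ for $m\ge1$.

Consider a position $\ell=R(i+1)+j$, with $0\le i<n$ and $1\le j\le R$. By (4.1),
$$
Z_{m+1}(\ell)=f\bigl(w,Z_m(\ell)\bigr)-Z_m(\ell-R),\qquad w=(W_j,\dots,W_R,E_1,\dots,E_{j-1}),
$$
where $W=X(m+1,i)$ and $E=X(m,i+1)$. The letters of $w$ lie at positions smaller than $\ell$ in $Z_{m+1}$ or in $Z_m$. Induction on $\ell$ gives $a_{m+1}\ge a_m$. Furthermore, if $a_m=\ell-1$ and $w$ is a reset word, then $a_{m+1}\ge\ell$.

Let $m\ge2$, and condition on the initial states and on $\xi_1,\dots,\xi_{m-1}$. If $Z_{m-1}\ne Z'_{m-1}$, take $\ell=a_{m-1}+1$. In the chain $Z$, the block $E$ is a bijective function of $\xi_m$. Given $\xi_m$, the block $W$ is a bijective function of $\xi_{m+1}$. So $w$ is uniform in $G^R$, and $a_{m+1}>a_{m-1}$ with conditional probability at least $\beta$.

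It follows that the probability of $Z_{2s+1}\ne Z'_{2s+1}$ is at most the probability that a binomial variable with parameters $(s,\beta)$ is smaller than $Rn\le\beta s/2$. By Chernoff's bound this is at most $e^{-\beta s/8}$. $\square$

**Lemma 4.3.** *Let $\nu$ be invariant.*

*(a) If $d(\nu)=0$, then $\nu=\lambda$.*

*(b) If $\nu(\mathcal W)=1$, then $d(\nu)\ge\beta^2/(10R^3)$.*

**Proof.** The variable $Z_0$ depends on diagonals of index $k\ge0$. The blocks $\xi_1,\dots,\xi_m$ contain exactly one letter from each of the diagonals $-1,\dots,-Rm$. Revealing these letters in this order gives
$$H(\xi_1,\dots,\xi_m\mid Z_0)\ge Rm(\log q-d(\nu)).$$
Let $\nu^*$ denote the law of the free chain in which $Z_0$ has its distribution under $\nu$. The relative entropy of the two laws of $(Z_0,\xi_1,\dots,\xi_m)$ then satisfies
$$
\mathrm{Ent}_m(\nu\mid\nu^*)\le Rm\,d(\nu). \tag{4.4}
$$

(a) If $d(\nu)=0$, then $(Z_m)$ is a free chain under $\nu$. It is stationary, so $Z_0$ is uniform by Lemma 4.2. This fixes the law of $(Z_0,\xi_1,\dots,\xi_n)$, and hence that of $(X(i,j):0\le i,j\le n)$, for every $n$. Thus at most one invariant measure has $d(\nu)=0$, and we know that $d(\lambda)=0$.

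(b) Take $s=\lceil2Rn/\beta\rceil$. Let $A_n$ be the event that, for some $m\in[2s+1,2s+1+n]$, no block of $Z_m$ is a reset word. This event occurs if $-Rm$ is a wall for one of these $m$. By stationarity,
$$
\liminf_n\nu(A_n)\ge\nu\{\text{some multiple of }R\text{ is a wall}\}\ge1/R.
$$
Coupling the free chain with a stationary one by Lemma 4.2, we get
$$
\nu^*(A_n)\le e^{-\beta s/8}+(n+1)(1-\beta)^{n+1}\le(n+2)e^{-\beta n/2}.
$$
Apply (4.4) with $m=2s+1+n\le5Rn/\beta+3$. The relative entropy is at least $\nu(A_n)\log(1/\nu^*(A_n))-\log2$. Dividing by $n$ and letting $n\to\infty$ gives
$$\frac{5R^2}{\beta}\,d(\nu)\ge\frac{\beta}{2R}.\qquad\square$$

## 5.– Walls of a typical rule.

Now $G=\mathbb Z_2$. The left permutative rules are those of the form
$$f(a,u,e)=a+g(u,e),\qquad u\in G^{R-1}.$$
Choosing $f$ uniformly means choosing the values of $g$ by independent fair coins. We call the pair $(g(u,0),g(u,1))$ the *entry* of $u$. Put $u_k(t)=(y_{k+1}(t),\dots,y_{k+R-1}(t))$. Then $(k,t)$ is a reset point exactly when the two bits in the entry of $u_k(t)$ are equal.

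**Lemma 5.1.** *Let $r\ge120$. Except for a fraction at most $2^{-r^2}$ of the left permutative rules, we have $\beta\ge1/4$ and*
$$
\varepsilon(\nu)\le5r^6(1-c)^{r-1}\qquad\text{for all }c>0\text{ and all }\nu\in\mathcal N_c.
$$

**Proof.** Put $n=r-1$. We first establish a combinatorial property of $g$ which does not involve $\nu$.

*Step 1: contexts and seeds.* A *context* is an arbitrary binary array
$$w=(w_j(t):1\le j\le R,\ -1\le t<n).$$
There are $2^{2r^2}$ contexts. A *seed* is a vector $(y_k(0):-n<k\le0)$. Set $y_j=w_j$ for $1\le j\le R$. The context and the seed then determine $y_k(t)$ for $-n<k\le0$ and $0\le t<n$, through
$$
y_k(t+1)=y_k(t)+w_{k+R}(t-1)+g\bigl(u_k(t),w_{k+R}(t)\bigr). \tag{5.2}
$$
The difference $y_k(t)-y_k(0)$ depends only on the diagonals of larger index. Hence, for each $k$ and $t$, the map $(y_j(0))_{k<j\le0}\mapsto(y_j(t))_{k<j\le0}$ is a bijection.

Write $w[t,h]=(w_{h+1}(t),\dots,w_{h+r}(t))$. We use two properties of contexts.

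- The context is *clean* if $w[t,0]\ne w[t',h]$ for all $0\le t,t'<n$ and $1\le h\le n$.
- For $1\le\gamma\le n$, it is *$\gamma$-separated* if the words $w[t,0]$, $0\le t<\gamma$, are distinct.

For $\gamma<n$, a seed is *$\gamma$-bad* if $y_k(\gamma)=y_k(0)$ for all $-n<k\le0$. It is *$n$-bad* if no $(-n,t)$ with $0\le t<n$ is a reset point. We shall show that most rules satisfy:
$$
\text{for each }\gamma\le n,\text{ every clean }\gamma\text{-separated context has at most }4r^3\ \gamma\text{-bad seeds.} \tag{5.3}
$$

*Step 2: most rules satisfy (5.3).* Fix $\gamma$ and a clean $\gamma$-separated context. Choose $g$ at random and let $N$ be the number of $\gamma$-bad seeds.

For $-n\le k\le0$, let $U_k$ be the set of words in $G^{R-1}$ that end with $(w_1(t),\dots,w_{k+R-1}(t))$ for some $0\le t<n$. Note that $k+R-1\ge r$, and that $u_k(t)\in U_k$ for every seed. The sets $U_k$ do not depend on $g$. They are disjoint, because a word in $U_k\cap U_{k+h}$ would give $w[t,0]=w[t',h]$ for some $t,t'$.

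Reveal the entries of $U_0,U_{-1},\dots,U_{-n}$ in this order. Just before $U_k$ is revealed, the words $u_k(t)$ are known for every partial seed $b=(y_j(0))_{k<j\le0}$. These words are all distinct as $b$ and $t\in[0,\gamma)$ vary. Indeed, separation distinguishes different times, and the bijection of Step 1 distinguishes different $b$ at the same time. So their entries are independent and uniform, given everything revealed before.

Suppose $\gamma<n$. By (5.2), for each $b$ the difference $y_k(\gamma)-y_k(0)$ is a fair bit which does not depend on $y_k(0)$. These bits are independent for different $b$. Hence $N$ is the size of generation $n$ in a Galton–Watson process where each individual has $0$ or $2$ children with equal probabilities.

Therefore $\mathbb E(1+1/n)^N=1+z_n$, where $z_0=1/n$ and $z_{i+1}=z_i+z_i^2/2$. Since $1/z_{i+1}\ge1/z_i-1/2$, we have $z_n\le2/n$.

Suppose $\gamma=n$. Revealing $U_{-n}$ shows that $N$ is binomial with parameters $(2^n,2^{-n})$. Thus $\mathbb E(1+1/n)^N\le e^{1/n}$.

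In both cases $\mathbb E(1+1/n)^N\le3$. As $(1+1/n)^n\ge2$, the probability that $N>4r^3$ is at most $3\cdot2^{-4r^2}$. Summing over $\gamma$ and over contexts, (5.3) fails with probability at most $3r\,2^{-2r^2}$.

Also, $\beta$ is the mean of $2^{R-1}$ independent fair bits. By Hoeffding's inequality, $\beta<1/4$ has probability at most $\exp(-2^{R-4})$. The sum of these two bounds is less than $2^{-r^2}$.

*Step 3: the density of walls.* Assume (5.3) and let $\nu\in\mathcal N_c$. Read the context and the seed from the field $(y_k(t))$. Let $E_\gamma$ be the event that the context is $\gamma$-separated and the seed is $\gamma$-bad.

Given $\mathcal H_j$, the letter $y_j(t)$ takes any prescribed value with probability at most $1-c$. For $h\ge1$, the letter $y_{j+h}(t')$ is $\mathcal H_j$-measurable. Revealing the diagonals from right to left, we see that each equality $w[t,0]=w[t',h]$ has probability at most $(1-c)^r$. In the same way, given $\mathcal H_0$, each seed has probability at most $(1-c)^n$. Hence
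$$
\nu(E_\gamma)\le n^3(1-c)^r+4r^3(1-c)^n\le5r^3(1-c)^n. \tag{5.4}
$$

We say that an event occurs *at $(k,t)$* if it holds for the translated field $(y_{k+j}(t+s))_{j,s}$. We claim that if $-n$ is a wall, then some $E_\gamma$ occurs at some $(in,t)$ with $0\le i,t<n$.

Start with $t_0=0$ and $\gamma_0=n$. Since $-n$ is a wall, the seed at $(0,0)$ is $n$-bad. Suppose inductively that the seed at $(in,t_i)$ is $\gamma_i$-bad. If the context there is $\gamma_i$-separated, the claim holds. Otherwise there are times
$$t_i\le t_{i+1}<t_{i+1}+\gamma_{i+1}<t_i+\gamma_i$$
such that $y_j(t_{i+1}+\gamma_{i+1})=y_j(t_{i+1})$ for $in<j\le in+r$. As $n\le r$, the seed at $((i+1)n,t_{i+1})$ is then $\gamma_{i+1}$-bad.

The numbers $\gamma_i$ decrease strictly, and every context is $1$-separated. So the procedure stops with $i<n$ and $t_i<n$, which proves the claim.

There are $n^3$ choices of $(\gamma,i,t)$. Stationarity and (5.4) give the stated bound for $\varepsilon(\nu)$. $\square$

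## 6.– Identification of the Cesàro limit.

By Lemma 2.2 and compactness, it is enough to show in each case that $\mathcal N_c$ contains no measure other than $\lambda$. Sections 3 and 4 combine as follows.

**Lemma 6.1.** *Let $\beta>0$. If $\mathcal N_c$ contains a measure different from $\lambda$, then it contains a measure $\nu$ with*
$$
\frac{\beta^2}{80r^3}\le d(\nu)\le\frac{(\log q)^2}{c}\,\varepsilon(\nu).
$$

**Proof.** Let $\nu_0\in\mathcal N_c$ be different from $\lambda$. Then $d(\nu_0)>0$ by Lemma 4.3 (a), so $\nu_0(\mathcal W)\ge\varepsilon(\nu_0)>0$ by Lemma 3.1. By Lemma 2.3, the measure $\nu=\nu_0(\,\cdot\mid\mathcal W)$ belongs to $\mathcal N_c$. Apply Lemmas 4.3 (b) and 3.1 to it. $\square$

**Proof of Theorem 1.3.** Take a rule satisfying the conclusion of Lemma 5.1, and let $\nu\in\mathcal N_c$. Since $11\log r/r\le c\le1/2$, we have $(1-c)^{r-1}\le2r^{-11}$, and so $\varepsilon(\nu)\le10r^{-5}$. For $r\ge120$ we have $r\log r>570$. Therefore
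$$
\frac{(\log2)^2}{c}\,\varepsilon(\nu)\le\frac{0.44}{r^4\log r}<\frac1{1280\,r^3}\le\frac{\beta^2}{80r^3}.
$$
Lemma 6.1 gives $\mathcal N_c=\{\lambda\}$. $\square$

**Proof of Theorem 1.4.** (a) The hypothesis implies $\beta>0$. For $\nu\in\mathcal N_c$ write $p(a)=c+(1-qc)\rho(a)$, where $\rho$ is a probability vector. Using $\log z\le z-1$,
$$
\sum_ap(a)\log(qp(a))\le q\sum_a\Bigl(p(a)-\frac1q\Bigr)^2=q(1-qc)^2\sum_a\Bigl(\rho(a)-\frac1q\Bigr)^2\le(q-1)(1-qc)^2.
$$
The expectation of the left side is $d(\nu)$. So $d(\nu)<\beta^2/(80r^3)$ throughout $\mathcal N_c$, and we conclude by Lemma 6.1.

(b) These rules have the form
$$
f(a,b,e)=\begin{cases}a+\kappa&\text{if }b=\alpha,\\ a+e&\text{if }b\ne\alpha.\end{cases}
$$
The pairs $(\alpha,\kappa)=(1,1),(0,1),(0,0),(1,0)$ give the rules 30, 75, 120, 210 respectively. Here $\beta=1/2$, and $k$ is a wall exactly when $y_{k+1}(t)\ne\alpha$ for all $t$.

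Let $K_k$ be the event that the diagonal $y_k$ is constant. By Lemma 6.1 it suffices to prove that $\nu(K_0)=0$ for every $\nu\in\mathcal N_c$.

On $K_0$, equation (2.1) says that
$$
y_2(t-1)=\begin{cases}\kappa&\text{if }y_1(t)=\alpha,\\ y_2(t)&\text{if }y_1(t)\ne\alpha.\end{cases} \tag{6.2}
$$
Thus $K_0\cap\{y_2(t)=\kappa\}\subseteq K_0\cap\{y_2(t-1)=\kappa\}$. These two events have the same probability, so $y_2$ is a.s. constant on $K_0$. Hence $K_0\subseteq K_2\subseteq K_4$ a.s. These three events also have the same probability, so $K_0$ coincides a.s. with $K_4\in\mathcal H_2$.

Since $y_2$ is constant on $K_0$, (6.2) excludes there the event
$$B=\{y_1(0)=\alpha,\ y_2(0)\ne\kappa\}.$$
On the other hand, $\nu(B\mid\mathcal H_2)\ge c^2$. Hence $0=\nu(B\cap K_0)\ge c^2\nu(K_0)$. $\square$

**Proof of Corollary 1.5.** We first check that $\lambda$ is ergodic for $\varphi$. The map $\varphi^2$ translates the blocks $X(m,n)$ by $(1,1)$. Fix $n$ and let $T>n$. Since $d(\lambda)=0$, under $\lambda$ the blocks $X(m,T)$, $m>n$, are independent, uniform, and independent of all the $X(m,j)$ with $m\le n$.

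Apply Lemma 4.2 to the chain $(X(m,T),\dots,X(m,T+n))$, $m\ge n$. It shows that the blocks indexed by $[T,T+n]^2$ become independent of those indexed by $[0,n]^2$ as $T\to\infty$. So $\varphi^2$ is mixing, and $\varphi$ is ergodic.

Let $\psi$ be continuous with $\int\psi\,d\lambda=0$, and put $A_M=M^{-1}\sum_{m<M}\psi\circ\varphi^m$. For fixed $L$, the difference between $A_M$ and $M^{-1}\sum_{m<M}A_L\circ\varphi^m$ tends uniformly to zero. Jensen's inequality and $\mathcal M_{\mathbb P}=\lambda$ give
$$
\limsup_{M\to\infty}\int A_M^2\,d\mathbb P\le\int A_L^2\,d\lambda.
$$
By ergodicity the right side tends to zero as $L\to\infty$. This proves the second assertion.

For the first, let $B_L$ be the average of $L$ consecutive spatial translates of $\psi$. Since $\mathbb P$ is translation invariant,
$$
\limsup_{M\to\infty}\frac1M\sum_{m<M}\Bigl(\int\psi\circ\varphi^m\,d\mathbb P\Bigr)^2\le\lim_{M\to\infty}\frac1M\sum_{m<M}\int B_L^2\circ\varphi^m\,d\mathbb P=\int B_L^2\,d\lambda.
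$$
This also tends to zero as $L\to\infty$. So $\int\psi\circ\varphi^m\,d\mathbb P\to0$ along a set of density one. A diagonal argument over a countable dense family of functions $\psi$ finishes the proof. $\square$
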